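\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\mathsf T}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Complete curvature notions for planar graphs]{Complete curvature notions for planar graphs and a universal discharging rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
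Woess's $\Psi$-curvature is defined on the edges of a planar graph and is invariant under planar duality. We construct an explicit sequence $\Psi=\Psi_0,\Psi_1,\dots$ of local, duality-invariant curvatures, each obtained from $\Psi$ by discharging, and bound $\Psi_n$ from above at every edge in terms of the entropy of the random walk on the medial graph. This gives a converse to the theorems of Woess, \.Zuk and Higuchi: an infinite tessellation satisfies a strong isoperimetric inequality if and only if some $\Psi_n$ is uniformly negative. It also gives completeness theorems for the discharging method. A set of configurations has a strict discharging proof if and only if it occurs linearly often in every planar graph of the class considered, and then the rule defining $\Psi_n$ is such a proof, with $n$ polynomial in the inverse density. Moreover, every asymptotic linear inequality between local statistics of planar graphs follows, to any accuracy, from Euler's formula by discharging. No bound on vertex or face degrees is assumed.
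\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Curvature on planar graphs goes back to Nevanlinna, Stone and Gromov \cite{Nev,Sto,Gro}. Its purpose is to read the global geometry of a graph from local data, as one does for surfaces with the Gaussian curvature.

In this paper a \emph{planar graph} $G=(V,E,F)$ is a connected graph with at least one edge, with a locally finite embedding in $\mathbb S^2$ or $\R^2$ whose faces are disks of finite degree. Loops and multiple edges are allowed, and the degree $|\cdot|$ of a vertex or face is counted with multiplicity. We call $G$ a \emph{tessellation} if it is simple, all degrees are at least $3$, the closed faces are closed disks, and two closed faces meet in at most a vertex or an edge.

Orient each edge $e$ arbitrarily. Write $x_-(e),x_+(e)$ for its tail and head, and $\sigma_+(e),\sigma_-(e)$ for the faces on its left and right. The \emph{$\Psi$-curvature} of Woess \cite{Woe}, in the notation of Akama, Hua, Su and Wang \cite{AHSW}, is
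\[
\Psi(e)=\frac1{|x_+(e)|}+\frac1{|x_-(e)|}+\frac1{|\sigma_+(e)|}+\frac1{|\sigma_-(e)|}-1 .
\]
It takes the same value on an edge of $G$ and on the corresponding edge of the dual $G^*$. For finite $G$, Euler's formula reads $\sum_e\Psi(e)=2$.

A \emph{corner} is an angle between two consecutive edges at a vertex. The \emph{medial graph} $\hat G$ is the $4$-regular graph with vertex set $E$ that has one edge for each corner. Distances between edges of $G$ are always measured in $\hat G$, and $B_r(e)\subset E$ is the ball of radius $r$. For $S\subset E$, let $\partial S$ be the set of corners joining $S$ to $E\setminus S$. For infinite $G$ put
\[
\hat h(G)=\inf_S\frac{|\partial S|}{|S|},\qquad \jmath(G)=\inf_U\frac{|N(U)|}{|U|},
\]
where $S\subset E$ and $U\subset V$ are finite and non-empty, and $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$. We say that $G$ satisfies a \emph{strong isoperimetric inequality} if $\jmath(G)>0$. For tessellations this is equivalent to $\hat h(G)>0$, see Proposition~\ref{prop:cheeger}.

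The known comparison theorems deduce geometry from curvature. Positive vertex curvature forces finiteness \cite{DM}. An infinite tessellation with $\Psi\geq0$ has at most one vertex or face of degree at least $8$ \cite{AHSW}. For negative curvature, isoperimetric inequalities were proved by Woess \cite{Woe}, \.Zuk \cite{Zuk} and Higuchi \cite{Hig}, and strengthened by Oh as follows.

\begin{theorem}[\cite{Woe,Oh}]\label{thm:woess}
Let $G$ be an infinite tessellation. If the averages of $\Psi$ over all sufficiently large finite simply connected induced subgraphs are at most a negative constant, then $\jmath(G)>0$.
\end{theorem}

The converse is false, since a non-amenable graph may contain infinite flat strips, see Example~\ref{ex:sharp}. The usual remedy for badly distributed curvature is the discharging method. It is the main tool of \cite{DM,HS,AHSW}, and of much of the theory of colouring planar graphs \cite{CW}.

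\begin{definition}\label{def:rule}
The \emph{$r$-neighbourhood} of an edge $e$ is the part of $G$ explored by walks in $\hat G$ of length at most $r$ from $e$, see \S\ref{sec:prelim}. A function $g(e)=g(G,e)$ is \emph{local} if, for some $r$, it depends only on the $r$-neighbourhood of $e$.

A \emph{discharging rule} of range $R$ is a bounded function $m(e,a)=m(G,e,a)$ that vanishes for $a\notin B_R(e)$ and depends only on the $R$-neighbourhood of $e$, the position of $a$ in it, and the degrees of the vertices and faces that meet it. It turns a charge $g\colon E\to\R$ into the \emph{final charge}
\[
g^m(e)=g(e)-\sum_a m(e,a)+\sum_a m(a,e).
\]
\end{definition}

The familiar charges $1-|x|/4$ on vertices and $1-|\sigma|/4$ on faces become exactly $\Psi$ when they are spread evenly over the incident edges.

Discharging rules are found separately for each problem, by trial and error or by linear programming \cite{BDMP}. As Steinberger \cite{Ste} points out, nothing guarantees that such a search will succeed. This leads to two questions.

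\begin{problem}\label{prob}
(a) Is there a local curvature notion, stable under planar duality, whose negativity is necessary as well as sufficient for a strong isoperimetric inequality?

(b) Which statements about planar graphs can be proved by discharging, and with which rules?
\end{problem}

We treat both with one construction. Define
\[
du(e)=u(x_+(e))-u(x_-(e)),\qquad d_*w(e)=w(\sigma_+(e))-w(\sigma_-(e))
\]
for functions $u$ on $V$ and $w$ on $F$. Fix an integer $n\geq0$. Let $D$ be the diagonal matrix on $V$ with entry $1/|x|$ if $|x|\leq n$ and $0$ otherwise, and define $D_*$ on $F$ in the same way. Put
\begin{gather*}
P=I-\tfrac12Dd^\tr d,\qquad P_*=I-\tfrac12D_*d_*^\tr d_*,\\
A=\tfrac12dDd^\tr,\qquad A_*=\tfrac12d_*D_*d_*^\tr,\qquad Q=(I-A-A_*)^n .
\end{gather*}
Thus $P$ and $P_*$ are the lazy random walks on $G$ and $G^*$, absorbed at degrees larger than $n$, and $Q$ is a heat operator on $1$-forms. Let $p_k(e,a)$ be the $k$-step transition probability of the simple random walk on $\hat G$, and let
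\[
\varphi_{n,e}(a)=\frac1{n+1}\sum_{k=0}^np_k(e,a).
\]

\begin{definition}\label{def:psin}
The \emph{$\Psi_n$-curvature} of $e$ is $\Psi_n(e)=\sum_a\varphi_{n,e}(a)\chi_n(a)$, where
\[
\chi_n(a)=\sum_{x=x_\pm(a)}\frac{P^n(x,x)}{|x|}+\sum_{\sigma=\sigma_\pm(a)}\frac{P_*^n(\sigma,\sigma)}{|\sigma|}-Q(a,a).
\]
\end{definition}

Clearly $\Psi_0=\Psi$, and $\Psi_n$ is invariant under planar duality.

\begin{prop}\label{prop:rule}
For each $n\geq1$ there is a discharging rule $m$ of range $O(n^2)$ with $\Psi^m=\Psi_n$. In particular $\sum_e\Psi_n(e)=2$ on every finite planar graph.
\end{prop}

Our main estimate compares $\Psi_n$ with the entropy
\[
H_n(e)=-\sum_ap_n(e,a)\log p_n(e,a).
\]
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:entropy}
Let $n\geq2$ and let $G$ be a finite or infinite planar graph with at least $n$ edges. Then every edge $e$ satisfies
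\[
\Psi_n(e)\leq\frac{17}{\sqrt n}-c\,\frac{H_n(e)}{n\log^2n}.
\]
\end{theorem}

It follows that the sign of $\Psi_n$ distinguishes the three geometries. This answers Problem~\ref{prob}(a).

\begin{theorem}\label{thm:sign}
Let $G$ be a planar graph.
\begin{enumerate}[(i)]
\item If $G$ is finite, then $\min\Psi_n>0$ for all large $n$.
\item If $G$ is infinite and $\hat h(G)=0$, then $\inf\Psi^m\leq0\leq\sup\Psi^m$ for every discharging rule $m$.
\item If $G$ is infinite and $h=\hat h(G)>0$, then $\sup\Psi_n\leq-ch^2/\log^2n$ for all $n\geq Ch^{-5}$.
\end{enumerate}
In particular, an infinite tessellation satisfies a strong isoperimetric inequality if and only if $\sup\Psi_n<0$ for some $n$.
\end{theorem}

\begin{remark}
The order $h^2$ in (iii) cannot be improved by any discharging rule, see Example~\ref{ex:sharp}.
\end{remark}

We turn to Problem~\ref{prob}(b). A class $\cC$ of finite planar graphs is \emph{monotone} if it is closed under taking connected subgraphs with at least one edge. Examples are all finite planar graphs, the simple ones, and those with given forbidden cycle lengths. A \emph{configuration} is a finite planar graph with some corners marked. An \emph{occurrence} of it in $G$ is a copy of it as an embedded subgraph in which the marked corners are corners of $G$. Marking all corners of a vertex or a face prescribes its degree.

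\begin{theorem}\label{thm:complete}
Let $\cC$ be a monotone class and $\cF$ a set of configurations. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $\delta\in(0,1]$ such that every $G\in\cC$ contains at least $\delta|E|$ edge-disjoint occurrences of members of $\cF$.
\item The set $\cF$ has a \emph{strict discharging proof}: there are a discharging rule $m$ and $\kappa,R>0$ such that, in every $G\in\cC$, the ball $B_R(e)$ contains an occurrence whenever $\Psi^m(e)>-\kappa$.
\end{enumerate}
If (i) holds and $n\geq C\delta^{-5}$, then (ii) holds with $\Psi^m=\Psi_n$, $R=n$ and $\kappa=c\delta^2/\log^2n$.
\end{theorem}

So a single sequence of rules, independent of $\cC$ and $\cF$, proves everything that strict discharging can prove. Mere unavoidability is not enough: Example~\ref{ex:flat} gives an unavoidable set with no discharging proof, strict or not. Statements of type (i) underlie fast colouring algorithms \cite{Pos,IKMMTT}. From the one in \cite{Pos} we deduce that Thomassen's $5$-choosability theorem has a proof by discharging with finitely many reducible configurations, see Corollary~\ref{cor:thomassen}.

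The method is also complete for extremal problems about densities.

\begin{theorem}\label{thm:duality}
Let $\cC$ be an infinite monotone class and $g$ a local function. Then
\[
\liminf_{G\in\cC,\ |E|\to\infty}\frac1{|E|}\sum_{e\in E}g(e)
=\sup_{M,\,m}\ \liminf_{G\in\cC,\ |E|\to\infty}\ \min_{e\in E}\,(g-M\Psi)^m(e),
\]
where $M\geq0$ and $m$ is a discharging rule. It suffices to use the final charges $\sum_a\varphi_{n,e}(a)g(a)-M\Psi_n(e)$.
\end{theorem}

The closest earlier work is the dichotomy theorem of Angel, Hutchcroft, Nachmias and Ray \cite{AHNR}. They show that an infinite ergodic unimodular planar map of finite mean degree has mean curvature zero exactly when it is invariantly amenable. Related results for laminations are in \cite{Ghy,Can}. Through convex duality, \cite{AHNR} points to non-effective forms of our results, but it supplies neither a rule nor a bound. Theorem~\ref{thm:entropy} is quantitative and holds at each edge of each graph, and its proof does not use \cite{AHNR}.

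The idea of the proof is as follows. The function $\chi_n$ is a McKean--Singer supertrace density \cite{MS}; see \cite{Kni} for the McKean--Singer formula on graphs. Its positive terms are $O(n^{-1/2})$, so we must show that $Q(a,a)$ is large on average. Four walks from one edge can always be joined into two curves with odd intersection number. If the walks spread out, then $Q$ almost preserves this number, and a martingale estimate shows that some walk must collect a definite amount of $Q(a,a)$. Hence the walk can gain entropy only by passing through negative curvature.

Several ingredients are borrowed. Crossing flows in $G$ and $G^*$ were used to produce harmonic Dirichlet functions by Carmesin and Georgakopoulos \cite{CG}, and independent walks in planar graphs were used in \cite{BCG}. The parity argument is of van Kampen's type \cite{vK}. We also use the forward--backward decomposition of Lyons and Zheng \cite{LZ}, a supermartingale of Pinelis \cite{Pin}, and the standard passage from entropy to gradients, as in \cite{BDKY}. All of these steps are proved below in the form we need.

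The sections are arranged as follows. In \S\ref{sec:prelim} we collect facts about subgraphs and isoperimetric constants. In \S\ref{sec:basic} we prove Proposition~\ref{prop:rule} and bound the positive part of $\chi_n$. Theorem~\ref{thm:entropy} is proved in \S\ref{sec:walks}. In \S\ref{sec:discharge} we deduce Theorems~\ref{thm:sign}, \ref{thm:complete} and~\ref{thm:duality}, and give the examples.

\section{Preliminaries}\label{sec:prelim}

A \emph{flag} is a triple $\xi=(a,s,t)\in E\times\{\pm1\}^2$. Its edge is $a$, its vertex is $x_s(a)$ and its face is $\sigma_t(a)$. Each corner joins two flags, which we denote by $\xi$ and $\iota\xi$. The face of the corner lies to the left of one of its two edges and to the right of the other, as seen from its vertex. Therefore
\begin{equation}\label{eq:flag}
\xi\text{ and }\iota\xi\text{ have the same vertex, the same face, and opposite values of }st.
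\end{equation}

A \emph{walk} $\gamma$ of length $k$ consists of edges $X_0,\dots,X_k$ and flags $\xi_0,\dots,\xi_{k-1}$ such that $\xi_i$ has edge $X_i$ and $\iota\xi_i$ has edge $X_{i+1}$. Its reversal $\bar\gamma$ has the flags $\iota\xi_{k-1},\dots,\iota\xi_0$. The simple random walk on $\hat G$ chooses each $\xi_i$ uniformly among the four flags of $X_i$. We write $\PP_e$ and $\EE_e$ when $X_0=e$. By reversal, $p_k(e,a)=p_k(a,e)$.

The $r$-neighbourhood of $e$ consists of the root $e$, the flags of the edges in $B_r(e)$, the operations of changing $s$ and changing $t$, and the corners at edges of $B_{r-1}(e)$. It is considered up to isomorphism. Since $|B_r(e)|\leq4^{r+1}$, there are finitely many $r$-neighbourhoods, so local functions are bounded.

Write $g(S)=\sum_{a\in S}g(a)$. A discharging rule $m$ is bounded and has finite range. Hence there is a constant $C_m$ with
\begin{equation}\label{eq:flux}
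|g^m(S)-g(S)|\leq C_m|\partial S|\qquad\text{for all finite }S\subset E .
\end{equation}
For finitely supported $\varphi\colon E\to[0,\infty)$, let $\|\nabla\varphi\|_1$ be the sum of $|\varphi(a)-\varphi(b)|$ over all corners, where $a$ and $b$ are the edges of the corner. With $S_\lambda=\{\varphi>\lambda\}$ we have
\begin{equation}\label{eq:coarea}
\sum_a\varphi(a)g(a)=\int_0^\infty g(S_\lambda)\,d\lambda,\qquad
\|\nabla\varphi\|_1=\int_0^\infty|\partial S_\lambda|\,d\lambda .
\end{equation}

For a finite set $S\subset E$, the \emph{pieces} of $S$ are the components of the subgraph formed by $S$, each regarded as a finite planar graph. A corner of a piece is \emph{new} if it is not a corner of $G$.

\begin{lemma}\label{lem:pieces}
Let $S\neq E$ be a finite non-empty set of edges.
\begin{enumerate}[(i)]
\item There are $|\partial S|/2$ new corners and at most $|\partial S|$ pieces.
\item All but at most $4^r|\partial S|$ edges of $S$ have the same $r$-neighbourhood in their piece as in $G$.
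\item $|\Psi(S)|\leq4|\partial S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A corner of $G$ with both edges in $S$ is a corner of a piece. This leaves $|\partial S|$ flags of $S$, and the new corners pair them up. Since $\hat G$ is connected, every piece has an edge at a corner of $\partial S$. This proves (i).

The $r$-neighbourhood of $a$ is unchanged if $B_r(a)\subset S$. Otherwise $a$ is within distance $r-1$ of an edge of $S$ at a corner of $\partial S$. This proves (ii).

For (iii), let $k$ be the number of pieces, and let $\nu$ be the number of vertices and faces of $G$ all of whose edges lie in $S$. Every other vertex or face that meets $S$ has a corner in $\partial S$, so
\[
0\leq\Psi(S)-(\nu-|S|)\leq2|\partial S|.
\]
Also, $\nu$ counts the vertices and faces of the pieces that have no new corner. Euler's formula for the pieces thus gives $0\leq2k-(\nu-|S|)\leq|\partial S|$. Now use $k\leq|\partial S|$.
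\end{proof}

\begin{prop}\label{prop:cheeger}
An infinite tessellation satisfies $\jmath(G)>0$ if and only if $\hat h(G)>0$.
\end{prop}

\begin{proof}
Suppose that $\jmath=\jmath(G)>0$ and let $S\subset E$ be finite. Let $U$ be the set of endpoints of edges of $S$, and let $U_0$ consist of those all of whose edges lie in $S$. Then $N(U_0)\subset U\setminus U_0$ and $|U\setminus U_0|\leq|\partial S|$. As $G$ is simple and planar, $|S|\leq3|U|\leq3(1+1/\jmath)|\partial S|$.

Conversely, suppose that $h=\hat h(G)>0$. Let $U\subset V$ be finite, with connected components $U_1,\dots,U_k$. A tessellation is $3$-connected, so $|N(U_i)|\geq3$; see also \cite[\S2]{Oh}. Contracting each $U_i$ gives a simple bipartite planar graph between the components and $N(U)$. Hence $\sum_i|N(U_i)|\leq2k+2|N(U)|$, and so $\sum_i|N(U_i)|\leq6|N(U)|$.

Let $K_i$ be the subgraph formed by the edges incident to $U_i$. Let $S_i$ be the set of edges of $G$ that do not lie in the unbounded face of $K_i$. It is finite, and $|S_i|\geq|U_i|$. Every corner of $\partial S_i$ is at a vertex $z\in N(U_i)$. Since $K_i-z$ is connected, at most one angle of $K_i$ at $z$ belongs to the unbounded face. So at most two corners of $\partial S_i$ are at $z$. Therefore $h|U_i|\leq2|N(U_i)|$, and summing gives $h|U|\leq12|N(U)|$.
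\end{proof}

\section{Some properties of the $\Psi_n$-curvature}\label{sec:basic}

Inner products and norms are those of $\ell^2(E)$ unless stated otherwise. For finitely supported $u$ and $w$, \eqref{eq:flag} gives
\[
\langle du,d_*w\rangle=\sum_{(a,s,t)}st\,u(x_s(a))\,w(\sigma_t(a))=0 .
\]
Hence $AA_*=A_*A=0$. The inequality $\|du\|^2\leq2\sum_x|x|u(x)^2$ and its dual give $0\leq A,A_*\leq I$. Thus
\[
T:=I-A-A_*=(I-A)(I-A_*)
\]
satisfies $0\leq T\leq I$, and so does $Q=T^n$. We write
\[
q(a)=Q(a,a)=\|Q^{1/2}\one_a\|^2\in[0,1].
\]

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
Put $Y=\frac12\sum_{k<n}P^kDd^\tr$, and define $Y_*$ dually. Since $dP=(I-A)d$, we have $Yd=I-P^n$ and $dY=I-(I-A)^n$. Since $AA_*=0$, it follows that $I-Q=dY+d_*Y_*$. Define
\[
\mu(x,a)=Y(x,a)\,d(a,x),\qquad\mu_*(\sigma,a)=Y_*(\sigma,a)\,d_*(a,\sigma).
\]
These numbers do not depend on any orientation. They satisfy
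\begin{gather*}
\sum_a\mu(x,a)=1-P^n(x,x),\qquad\sum_a\mu_*(\sigma,a)=1-P_*^n(\sigma,\sigma),\\
\sum_x\mu(x,a)+\sum_\sigma\mu_*(\sigma,a)=1-q(a).
\end{gather*}
Each vertex $x$ occurs $|x|$ times as an endpoint of an edge, and similarly for faces. Hence the transfers
\[
m_1(e,a)=\sum_{x=x_\pm(e)}\frac{\mu(x,a)}{|x|}+\sum_{\sigma=\sigma_\pm(e)}\frac{\mu_*(\sigma,a)}{|\sigma|}
\]
turn $\Psi$ into $\chi_n$. Since $\varphi_{n,e}(a)=\varphi_{n,a}(e)$, the transfers $m_2(e,a)=\chi_n(e)\varphi_{n,e}(a)$ turn $\chi_n$ into $\Psi_n$.

It remains to check that $m=m_1+m_2$ is a discharging rule. We have $\mu(x,a)=0$ unless $|x|\leq n$ and $x$ is an endpoint of $a$. In that case $\mu(x,a)$ is determined by the paths in $G$ of length less than $n$ that start at $x$ and visit only vertices of degree at most $n$, together with the edges at those vertices. Two edges at such a vertex are within distance $n$ in $\hat G$. So $\mu(x,a)$ is determined by a neighbourhood of radius $O(n^2)$ and takes finitely many values. The same holds for $\mu_*$, and the claim follows.
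\end{proof}

The next lemma is the usual on-diagonal heat kernel bound. We include the proof.

\begin{lemma}\label{lem:positive}
If $n\geq1$ and $|E|\geq n$, then $\chi_n(a)\leq16/\sqrt n-q(a)$ for every edge $a$.
\end{lemma}

\begin{proof}
By duality it suffices to show that $P^n(x,x)/|x|\leq4/\sqrt n$. This is clear if $|x|>n$. Otherwise $P^n(x,x)\leq P_0^n(x,x)$, where $P_0$ is the lazy walk on $G$ without absorption. The operator $P_0$ is self-adjoint, with spectrum in $[0,1]$, for the inner product $(u,u')=\sum_y|y|u(y)u'(y)$.

Let $\psi=\one_x/|x|$, $u=P_0^n\psi$ and $\alpha=u(x)=(P_0^n\psi,\psi)$. We must show that $\alpha\leq4/\sqrt n$. We have $u\geq0$ and $\sum_y|y|u(y)=1$. Since $\lambda^n(1-\lambda)\leq1/n$ on $[0,1]$,
\[
\|du\|^2=2\big((I-P_0)P_0^{2n}\psi,\psi\big)\leq2\alpha/n .
\]
We may assume that $\alpha>1/|E|$. Then $u\leq\alpha/2$ at some vertex. A shortest path from $x$ to the set of such vertices has at most $2/\alpha$ edges, because $u>\alpha/2$ at all its vertices but the last. The Cauchy--Schwarz inequality along this path gives $(\alpha/2)^2\leq(2/\alpha)(2\alpha/n)$, as required.
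\end{proof}

\section{Walks on the medial graph and the proof of Theorem~\ref{thm:entropy}}\label{sec:walks}

Fix $n\geq2$. The main step of this section is Proposition~\ref{prop:confine}. It says that the random walk stays in a set of polynomial size until it has collected a definite amount of $q$.

For a walk $\gamma$ of length $k$ from $e$ to $y$, define a function on flags by $j_\gamma=\sum_{i<k}(\one_{\xi_i}-\one_{\iota\xi_i})$. Then
\begin{equation}\label{eq:j}
j_\gamma(\iota\xi)=-j_\gamma(\xi),\qquad\sum_{s,t}j_\gamma(a,s,t)=\one_e(a)-\one_y(a).
\end{equation}
Pushing $\gamma$ onto $G$ and onto $G^*$ gives the \emph{currents}
\begin{equation}\label{eq:currents}
f_\gamma(a)=\frac12\sum_{s,t}s\,j_\gamma(a,s,t),\qquad f^*_\gamma(a)=\frac12\sum_{s,t}t\,j_\gamma(a,s,t).
\end{equation}
Both have norm at most $k$. Let $\bar u(a)$ be the mean of $u$ over $x_\pm(a)$, and $\bar w(a)$ the mean of $w$ over $\sigma_\pm(a)$. Since $\frac12s\,du(a)=u(x_s(a))-\bar u(a)$, it follows from \eqref{eq:flag} and \eqref{eq:j} that
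\begin{equation}\label{eq:stokes}
\langle f_\gamma,du\rangle=\bar u(y)-\bar u(e),\qquad\langle f^*_\gamma,d_*w\rangle=\bar w(y)-\bar w(e).
\end{equation}
For walks $\gamma_1,\dots,\gamma_4$ we write $j_i,f_i,f_i^*$ for these objects, and $y_i$ for the last edge of $\gamma_i$.

\begin{lemma}\label{lem:parity}
Let $\gamma_1,\dots,\gamma_4$ be walks from $e$ such that $\gamma_k$ does not visit $y_i$ whenever $i\neq k$. Then one of the numbers
\[
\langle f_1-f_2,f_3^*-f_4^*\rangle,\quad\langle f_1-f_3,f_2^*-f_4^*\rangle,\quad\langle f_1-f_4,f_2^*-f_3^*\rangle
\]
is an odd integer.
\end{lemma}

\begin{proof}
Let $\zeta=(e,1,1)$ and $\tilde j_i=j_i-\one_\zeta$. Define $\tilde f_i$ and $\tilde f_i^*$ from $\tilde j_i$ by \eqref{eq:currents}, and put $I_{ik}=\langle\tilde f_i,\tilde f_k^*\rangle$ for $i\neq k$. Adding tildes does not change the three numbers in the statement.

Fix $i\neq k$. On the flags of $y_i$ the function $\tilde j_k$ vanishes, and on the flags of $y_k$ the function $\tilde j_i$ vanishes. On the flags of any other edge $a$, both functions have sum zero. So $\tilde f_i(a)=\sum_t\tilde j_i(a,1,t)$ is an integer, as is $\tilde f_k^*(a)$. Hence $I_{ik}\in\Z$. At such an edge $a$ we can also write
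\[
\tilde j_i(a,s,t)=\tfrac12s\tilde f_i(a)+\tfrac12t\tilde f_i^*(a)+st\,\omega_i(a)
\]
for some number $\omega_i(a)$, and likewise for $k$. Therefore
\[
\sum_{s,t}st\,\tilde j_i(a,s,t)\tilde j_k(a,s,t)=\tilde f_i(a)\tilde f_k^*(a)+\tilde f_k(a)\tilde f_i^*(a).
\]
This holds trivially at $a=y_i$ and $a=y_k$ as well. By \eqref{eq:flag} and \eqref{eq:j}, the sum of $st\,j_ij_k$ over all flags is zero. Summing over $a$, we get
\begin{equation}\label{eq:sym}
I_{ik}+I_{ki}=1-j_i(\zeta)-j_k(\zeta).
\end{equation}

Now expand the sum of the three integers in the statement. Each of $I_{12},I_{13},I_{14}$ occurs twice, up to sign. So the sum is congruent modulo $2$ to
\[
(I_{23}+I_{32})+(I_{24}+I_{42})+(I_{34}+I_{43}),
\]
which is odd by \eqref{eq:sym}.
\end{proof}

Call a walk $\gamma$ \emph{small} if $\|Q^{1/2}f_\gamma\|\leq\frac14$ and $\|Q^{1/2}f^*_\gamma\|\leq\frac14$.

\begin{lemma}\label{lem:four}
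To each walk $\gamma$ of length at most $n$ one can assign a set $W(\gamma)$ of at most $130n^4$ edges with the following property. If $\gamma_1,\dots,\gamma_4$ are small walks of length at most $n$ from the same edge, then $y_i\in W(\gamma_k)$ for some $i\neq k$.
\end{lemma}

\begin{proof}
Let $J=\sum_{k<n}T^k$. Then $\|J\|\leq n$ and $I-Q=AJ+JA_*$. Put
\[
u_\gamma=\tfrac12Dd^\tr Jf^*_\gamma,\qquad w_\gamma=\tfrac12D_*d_*^\tr Jf_\gamma,
\]
so that $du_\gamma=AJf_\gamma^*$ and $d_*w_\gamma=A_*Jf_\gamma$. We have
\[
\|\bar u_\gamma\|^2\leq\frac12\sum_x|x|u_\gamma(x)^2=\frac14\langle AJf^*_\gamma,Jf^*_\gamma\rangle\leq\frac{n^4}4,
\]
and the same bound holds for $\bar w_\gamma$. Let $W(\gamma)$ consist of the edges visited by $\gamma$ and the edges at which $|\bar u_\gamma|$ or $|\bar w_\gamma|$ exceeds $\frac1{16}$. Then $|W(\gamma)|\leq n+1+128n^4\leq130n^4$.

Suppose that $y_i\notin W(\gamma_k)$ for all $i\neq k$. By Lemma~\ref{lem:parity}, after relabelling we may assume that $|\langle f_1-f_2,f_3^*-f_4^*\rangle|\geq1$. Write $u_i=u_{\gamma_i}$ and $w_i=w_{\gamma_i}$. Then
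\[
\langle f_1-f_2,(I-Q)(f_3^*-f_4^*)\rangle
=\langle f_1-f_2,d(u_3-u_4)\rangle+\langle d_*(w_1-w_2),f_3^*-f_4^*\rangle .
\]
By \eqref{eq:stokes}, the right side is a sum of eight terms of the form $\pm\bar u_k(y_i)$ or $\pm\bar w_k(y_i)$ with $i\neq k$. Its absolute value is therefore at most $\frac12$. Since the walks are small, $|\langle f_1-f_2,Q(f_3^*-f_4^*)\rangle|\leq\frac14$. Together these give $1\leq\frac34$, a contradiction.
\end{proof}

Put $v=1/(1000\log n)$. Call a walk with edges $X_0,\dots,X_k$ \emph{light} if $\sum_{i=0}^kq(X_i)\leq v$. The reversal of a light walk is light. Writing $\xi_i=(X_i,s_i,t_i)$, define
\[
z_\gamma=\sum_{i<k}s_iQ^{1/2}\one_{X_i},\qquad z_\gamma^*=\sum_{i<k}t_iQ^{1/2}\one_{X_i}.
\]
By \eqref{eq:currents},
\begin{equation}\label{eq:fb}
Q^{1/2}f_\gamma=\tfrac12(z_\gamma-z_{\bar\gamma}),\qquad Q^{1/2}f^*_\gamma=\tfrac12(z^*_\gamma-z^*_{\bar\gamma}).
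\end{equation}
Call $\gamma$ \emph{atypical} if it is light and $\max\{\|z_\gamma\|,\|z^*_\gamma\|\}>\frac14$.

\begin{lemma}\label{lem:mart}
For every starting edge and every $k$, the random walk of length $k$ is atypical with probability at most $4n^{-31}$.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\cosh\sqrt\lambda$ is convex on $[0,\infty)$. So, for vectors $z,z'$ of given norms, $\cosh\|z+z'\|+\cosh\|z-z'\|$ is largest when they are parallel. Thus
\[
\tfrac12\big(\cosh\|z+z'\|+\cosh\|z-z'\|\big)\leq\cosh\|z\|\cosh\|z'\|\leq\cosh\|z\|\exp(\|z'\|^2/2).
\]
Each $s_i$ is a uniform sign, independent of $\xi_0,\dots,\xi_{i-1}$. By induction on $k$, for $\theta>0$,
\[
\EE\Big[\cosh(\theta\|z_\gamma\|)\exp\Big(-\frac{\theta^2}2\sum_{i<k}q(X_i)\Big)\Big]\leq1 .
\]
Hence the probability that $\gamma$ is light and $\|z_\gamma\|>\frac14$ is at most $2\exp(\theta^2v/2-\theta/4)$. For $\theta=1/(4v)$ this equals $2\exp(-1/(32v))\leq2n^{-31}$. The same argument applies to $z^*_\gamma$.
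\end{proof}

For each edge $e$ define
\[
Z(e)=\big\{a\in E:\ \PP_e(X_k=a\text{ for some }k\leq n)>n^{-20}\big\},
\]
and let $Z^+(e)$ be the set of edges within distance $1$ of $Z(e)$. Then $e\in Z(e)$ and $|Z(e)|\leq(n+1)n^{20}$, so $|Z^+(e)|\leq10n^{21}$.

\begin{prop}\label{prop:confine}
Let $\tau$ be the first time at which the random walk from $e$ is outside $Z(e)$. Then
\[
\PP_e\Big(\tau\leq n\text{ and }\sum_{i=0}^\tau q(X_i)\leq v\Big)\leq\frac2n .
\]
\end{prop}

\begin{proof}
Let $\Omega$ be this event, and let $\gamma$ be the walk stopped at $\tau$. We distinguish two cases.

\emph{Case 1: $\gamma$ is not small.} By \eqref{eq:fb}, either $\gamma$ or $\bar\gamma$ is atypical. Both start in $Z^+(e)$ and have length between $1$ and $n$. A walk of length $k$ and its reversal have the same probability $4^{-k}$, given their starting edges. We sum Lemma~\ref{lem:mart} over the two directions, the lengths and the starting edges. This part of $\Omega$ then has probability at most
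\[
2\cdot n\cdot10n^{21}\cdot4n^{-31}=80n^{-9}.
\]

\emph{Case 2: $\gamma$ is small.} Let $\rho$ be the probability of this part of $\Omega$, and run four independent walks from $e$. With probability $\rho^4$ all four fall in this case. Then $y_i\in W(\gamma_k)$ for some $i\neq k$, by Lemma~\ref{lem:four}. As $y_i\notin Z(e)$, the $i$th walk visits $W(\gamma_k)\setminus Z(e)$ by time $n$. Given $\gamma_k$, this has probability at most $130n^4\cdot n^{-20}$. So $\rho^4\leq12\cdot130n^{-16}$, and $\rho\leq7n^{-4}$.

Finally, $80n^{-9}+7n^{-4}\leq2/n$ for $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Run the random walk from $e$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the walk is outside $Z(X_{\tau_i})$. Let $N\leq n$ be the largest $i$ with $\tau_i\leq n$.

Consider the $N$ segments of the walk over the intervals $[\tau_i,\tau_{i+1}]$, $i<N$. By Proposition~\ref{prop:confine} and the strong Markov property, the expected number of light segments is at most $n\cdot2/n=2$. Every time lies in at most two segments. Hence
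\[
\EE_eN\leq2+\frac2v\,\EE_e\sum_{k=0}^nq(X_k)=2+\frac{2(n+1)}v\,\bar q,\qquad\text{where }\bar q=\sum_a\varphi_{n,e}(a)q(a).
\]

We have $X_{\tau_{i+1}}\in Z^+(X_{\tau_i})$ for $i<N$, and $X_n\in Z(X_{\tau_N})$. So, given $N$, the edge $X_n$ takes at most $(10n^{21})^{N+1}$ values. The entropy of $X_n$ is at most the entropy of $N$ plus the conditional entropy of $X_n$ given $N$. Therefore
\[
H_n(e)\leq\log(n+1)+(\EE_eN+1)\log(10n^{21})\leq C(1+n\bar q)\log^2n .
\]
This gives $\bar q\geq cH_n(e)/(n\log^2n)-1/n$. By Lemma~\ref{lem:positive}, $\Psi_n(e)\leq16/\sqrt n-\bar q$, and the theorem follows.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{cor:gradient}
There are absolute constants $c_0,C_0>0$ such that, under the assumptions of Theorem~\ref{thm:entropy},
\begin{equation}\label{eq:gradient}
\Psi_n(e)\leq\frac{C_0}{\sqrt n}-c_0\frac{\|\nabla\varphi_{n,e}\|_1^2}{\log^2n}.
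\end{equation}
If moreover $h>0$, $n\geq Ch^{-5}$ and $|\partial S|\geq h|S|$ for all $S\subset B_n(e)$, then $\Psi_n(e)\leq-ch^2/\log^2n$.
\end{corollary}

\begin{proof}
Write $p_k=p_k(e,\cdot)$, $H_k=H_k(e)$ and $\varphi=\varphi_{n,e}$. For a flag $\xi$, let $a_\xi$ be its edge and $b_\xi$ the edge of $\iota\xi$. Both $p_k(a_\xi)/4$ and $p_{k+1}(b_\xi)/4$ are probability distributions on flags. The relative entropy of the first with respect to the second is $H_{k+1}-H_k$. By Pinsker's inequality,
\[
\frac14\sum_\xi|p_k(a_\xi)-p_{k+1}(b_\xi)|\leq\sqrt{2(H_{k+1}-H_k)} .
\]
For any edges $a$ and $b$,
\[
(n+1)(\varphi(a)-\varphi(b))=\sum_{k<n}\big(p_k(a)-p_{k+1}(b)\big)+p_n(a)-p_0(b).
\]
Each corner has two flags, so the Cauchy--Schwarz inequality gives
\[
\tfrac12(n+1)\|\nabla\varphi\|_1\leq\sqrt{2nH_n}+2 .
\]
Thus $\|\nabla\varphi\|_1^2\leq16H_n/n+32/n^2$, and \eqref{eq:gradient} follows from Theorem~\ref{thm:entropy}.

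For the last statement, $\varphi$ is a probability distribution supported in $B_n(e)$. So $\|\nabla\varphi\|_1\geq h$ by \eqref{eq:coarea}. Since $\sqrt n/\log^2n\geq cn^{2/5}$, we have $C_0/\sqrt n\leq c_0h^2/(2\log^2n)$ for $n\geq Ch^{-5}$.
\end{proof}

\section{The discharging method and the proofs of Theorems~\ref{thm:sign}, \ref{thm:complete} and~\ref{thm:duality}}\label{sec:discharge}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(i) Once $n$ exceeds all degrees, the operators $P$, $P_*$ and $T$ no longer depend on $n$. The lazy walks converge to equilibrium, so each of the four positive terms of $\chi_n$ tends to $1/(2|E|)$. The first homology of the sphere vanishes, so $\ker d^\tr\cap\ker d_*^\tr=0$. Hence $\|T\|<1$ and $Q\to0$. Therefore $\Psi_n\to2/|E|$ uniformly.

(ii) By Lemma~\ref{lem:pieces}(iii) and \eqref{eq:flux}, $|\Psi^m(S)|\leq(4+C_m)|\partial S|$. So the averages of $\Psi^m$ tend to zero along sets with $|\partial S|/|S|\to0$.

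(iii) This is the last statement of Corollary~\ref{cor:gradient}.

The assertion on tessellations follows from (ii), (iii), Proposition~\ref{prop:rule} and Proposition~\ref{prop:cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume (i) and let $n\geq C\delta^{-5}$. Let $G\in\cC$, and suppose that $B_n(e)$ contains no occurrence. Since $G$ does contain one, $B_n(e)\neq E$, and so $|E|>n$.

Let $S\subset B_n(e)$ be non-empty. Its pieces belong to $\cC$, so together they contain at least $\delta|S|$ edge-disjoint occurrences. None of these is an occurrence in $G$. Hence each has a marked corner that is new, and these corners are distinct. By Lemma~\ref{lem:pieces}(i), $|\partial S|\geq2\delta|S|$. Corollary~\ref{cor:gradient} now gives $\Psi_n(e)\leq-c\delta^2/\log^2n$. With Proposition~\ref{prop:rule}, this proves (ii) with the stated parameters.

Conversely, assume (ii). Let $b>0$ be an upper bound for $\Psi^m$ on all planar graphs. For $G\in\cC$ put $E'=\{e:\Psi^m(e)>-\kappa\}$. Then
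\[
2=\Psi^m(E)\leq-\kappa|E|+(b+\kappa)|E'|,
\]
so $|E'|\geq\kappa|E|/(b+\kappa)$. A maximal subset of $E'$ with pairwise distances greater than $2R$ has at least $4^{-2R-1}|E'|$ elements. The balls of radius $R$ around these edges are disjoint, and each contains an occurrence. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The final charges sum to $g(E)-2M\leq g(E)$. So the right side is at most the left side.

For the other inequality, let $\beta$ be smaller than the left side and put $g'=g-\beta$. There is $b>0$ such that $g'(E)\geq-b$ for every graph in $\cC$. Suppose that $g$ depends on $r$-neighbourhoods, and put $L=b+2\cdot4^r\sup|g'|$. Let $G\in\cC$. We apply the bound $-b$ to each piece of a set $S\subsetneq E$. By Lemma~\ref{lem:pieces}(i) and (ii), we get
\[
g'(S)\geq-L|\partial S| .
\]

Let $|E|\geq n$, $\varphi=\varphi_{n,e}$ and $\eta>0$. The set $\{\varphi>\lambda\}$ can equal $E$ only for $\lambda<1/|E|$. So \eqref{eq:coarea} gives
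\[
\sum_a\varphi(a)g(a)\geq\beta-L\|\nabla\varphi\|_1-\frac bn\geq\beta-\eta-\frac{L^2}{4\eta}\|\nabla\varphi\|_1^2-\frac bn .
\]
Choose $M=L^2\log^2n/(4c_0\eta)$. By \eqref{eq:gradient},
\[
\sum_a\varphi_{n,e}(a)g(a)-M\Psi_n(e)\geq\beta-\eta-\frac{C_0M}{\sqrt n}-\frac bn .
\]
For $n$ large, depending only on $L$ and $\eta$, the right side is at least $\beta-2\eta$. The left side is a final charge of $g-M\Psi$: we transfer $g(e)\varphi_{n,e}(a)$ from $e$ to $a$, and add $-M$ times the rule of Proposition~\ref{prop:rule}. Since $\beta$ and $\eta$ were arbitrary, the theorem follows.
\end{proof}

We give an application to colouring. An induced subgraph $K$ of a simple graph $G$ is \emph{$k$-deletable} if it can be coloured from any lists of sizes at least $k-(\deg_Gx-\deg_Kx)$, $x\in K$. Every colouring of $G-K$ from lists of size $k$ then extends to $G$. So $K$ is reducible: it cannot occur in a minimal graph that is not $k$-choosable.

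\begin{corollary}\label{cor:thomassen}
Let $k\in\{3,4,5\}$, and let $\cC$ be the class of simple finite planar graphs of girth at least $8-k$. There is a finite set of configurations, each forcing a $k$-deletable subgraph, that has a strict discharging proof in $\cC$ with final charge $\Psi_n$.
\end{corollary}

\begin{proof}
Postle \cite[Theorem~2.7]{Pos} proved that there is a constant $b$ with the following property. Every $G\in\cC$ has at least $|V|/(2b)$ connected $k$-deletable subgraphs that are pairwise disjoint and non-adjacent, each having at most $b$ vertices, all of degree at most $b$ in $G$. For each such subgraph $K$, take the configuration formed by the edges incident to $K$, with all corners at vertices of $K$ marked. Only finitely many configurations arise, and any occurrence of one gives a $k$-deletable subgraph. The occurrences just constructed are edge-disjoint, and $|E|\leq3|V|$. So Theorem~\ref{thm:complete} applies with $\delta=1/(6b)$.
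\end{proof}

For $k=5$ and $k=3$, this shows that Thomassen's list colouring theorems \cite{Tho94,Tho95} admit proofs by reducibility and discharging. It is not an independent proof of them, because \cite{Pos} relies on them.

We end with two examples that show the limits of the results.

\begin{example}\label{ex:sharp}
Take the regular hyperbolic tessellation with five quadrilaterals at each vertex, and subdivide each face into an $N\times N$ grid, $N\geq4$. Call the result $G_N$. The surface obtained by making each small face a unit square is bi-Lipschitz equivalent, uniformly in $N$, to the hyperbolic plane scaled by $N$. The linear isoperimetric inequality of that plane gives $\hat h(G_N)\geq c/N$, and a single grid shows that $\hat h(G_N)\leq C/N$.

Here $\Psi=-1/20$ on the edges at vertices of degree $5$, and $\Psi=0$ elsewhere. Thus $\Psi$ vanishes on infinite strips, and the hypothesis of Theorem~\ref{thm:woess} fails. The mean of $\Psi$ on a closed quotient surface is $-1/(10N^2)$. A discharging rule commutes with automorphisms, so it preserves this mean. Hence $\sup\Psi^m\geq-C\hat h(G_N)^2$ for every rule $m$.
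\end{example}

\begin{example}\label{ex:flat}
Call an edge \emph{irregular} if it is incident to a face of degree other than $4$, or to a vertex of degree other than $1$ and $4$. This is witnessed by a finite set of configurations. Every finite planar graph has an irregular edge, since
\[
\sum_x(4-|x|)+\sum_\sigma(4-|\sigma|)=8
\]
is not divisible by $3$. We claim that there are no rule $m$ and radius $R$ such that, in every finite planar graph, every edge with $\Psi^m(e)>0$ is within distance $R$ of an irregular edge.

Let $\Gamma$ be the quotient of $\Z^2$ by the rotation through $\pi/2$ about the origin. It has no irregular edge, and each of its finite parts occurs, with the same degrees, in a finite planar graph. So such a rule would give $\Psi^m\leq0$ on $\Gamma$. On $\Z^2$ the function $\Psi^m$ is constant by symmetry, hence zero by Theorem~\ref{thm:sign}(ii). The net transfer out of a large box centred at the origin is therefore zero. The net transfer out of its image $S$ in $\Gamma$ is a quarter of that. Thus $\Psi^m(S)=\Psi(S)=3/4$, a contradiction.
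\end{example}

\begin{thebibliography}{IKM{\textsuperscript{+}}26}

\bibitem[AHSW19]{AHSW} Y.~Akama, B.~Hua, Y.~Su and L.~Wang, \emph{A curvature notion for planar graphs stable under planar duality}, arXiv:1909.07825.

\bibitem[AHNR18]{AHNR} O.~Angel, T.~Hutchcroft, A.~Nachmias and G.~Ray, \emph{Hyperbolic and parabolic unimodular random maps}, Geom. Funct. Anal. 28 (2018), 879--942.

\bibitem[BCG12]{BCG} I.~Benjamini, N.~Curien and A.~Georgakopoulos, \emph{The Liouville and the intersection properties are equivalent for planar graphs}, arXiv:1203.4002.

\bibitem[BDKY15]{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015), 2332--2373.

\bibitem[BMDP22]{BDMP} N.~Bousquet, L.~de Meyer, Q.~Deschamps and T.~Pierron, \emph{Square coloring planar graphs with automatic discharging}, arXiv:2204.05791.

\bibitem[Can93]{Can} A.~Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 489--516.

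\bibitem[CG15]{CG} J.~Carmesin and A.~Georgakopoulos, \emph{Every planar graph with the Liouville property is amenable}, arXiv:1502.02542.

\bibitem[CW17]{CW} D.~W. Cranston and D.~B. West, \emph{An introduction to the discharging method via graph coloring}, Discrete Math. 340 (2017), 766--793.

\bibitem[DM07]{DM} M.~DeVos and B.~Mohar, \emph{An analogue of the Descartes--Euler formula for infinite graphs and Higuchi's conjecture}, Trans. Amer. Math. Soc. 359 (2007), 3287--3300.

\bibitem[Ghy88]{Ghy} \'E.~Ghys, \emph{Gauss--Bonnet theorem for $2$-dimensional foliations}, J. Funct. Anal. 77 (1988), 51--59.

\bibitem[Gro87]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, Springer, 1987, 75--263.

\bibitem[Hig01]{Hig} Y.~Higuchi, \emph{Combinatorial curvature for planar graphs}, J. Graph Theory 38 (2001), 220--229.

\bibitem[HS18]{HS} B.~Hua and Y.~Su, \emph{The set of vertices with positive curvature in a planar graph with nonnegative curvature}, arXiv:1801.02968.

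\bibitem[IKM{\textsuperscript{+}}26]{IKMMTT} Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen and M.~Thorup, \emph{The Four Color Theorem with linearly many reducible configurations and near-linear time coloring}, arXiv:2603.24880.

\bibitem[Kam33]{vK} E.~R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 72--78.

\bibitem[Kni13]{Kni} O.~Knill, \emph{The McKean--Singer formula in graph theory}, arXiv:1301.1408.

\bibitem[LZ88]{LZ} T.~J. Lyons and W.~A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem[MS67]{MS} H.~P. McKean and I.~M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. 1 (1967), 43--69.

\bibitem[Nev70]{Nev} R.~Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem[Oh13]{Oh} B.-G. Oh, \emph{Duality properties of strong isoperimetric inequalities on a planar graph and combinatorial curvatures}, arXiv:1307.8033.

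\bibitem[Pin94]{Pin} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994), 1679--1706.

\bibitem[Pos19]{Pos} L.~Postle, \emph{Linear-time and efficient distributed algorithms for list coloring graphs on surfaces}, arXiv:1904.03723.

\bibitem[Ste09]{Ste} J.~Steinberger, \emph{An unavoidable set of D-reducible configurations}, arXiv:0905.0043.

\bibitem[Sto76]{Sto} D.~A. Stone, \emph{A combinatorial analogue of a theorem of Myers}, Illinois J. Math. 20 (1976), 12--21.

\bibitem[Tho94]{Tho94} C.~Thomassen, \emph{Every planar graph is $5$-choosable}, J. Combin. Theory Ser. B 62 (1994), 180--181.

\bibitem[Tho95]{Tho95} C.~Thomassen, \emph{$3$-list-coloring planar graphs of girth $5$}, J. Combin. Theory Ser. B 64 (1995), 101--107.

\bibitem[Woe98]{Woe} W.~Woess, \emph{A note on tilings and strong isoperimetric inequality}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 385--393.

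\bibitem[\.Zuk97]{Zuk} A.~\.Zuk, \emph{On the norms of the random walks on planar graphs}, Ann. Inst. Fourier 47 (1997), 1463--1490.

\end{thebibliography}

\end{document}
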